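# A short proof of the Clark–Schauz theorem on functional degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Schauz determined the supremum of the functional degrees of maps between any two abelian groups. We prove their full theorem directly from the binomial theorem. For finite $p$-groups we assign a weight to the prime $p$ so that rewriting with the relation $(1+X)^q=1$ never lowers weight. This gives the upper and lower bounds together, in every rank, without the congruences of Weisman and Wilson and without a reduction to cyclic groups.

## 1. The theorem and earlier proofs

Let $A$ and $B$ be abelian groups. For $a\in A$ and $f\colon A\to B$, put
$$(\Delta_af)(x)=f(x+a)-f(x).$$
The $\Delta_a$ are commuting additive operators on $B^A$, and $1+\Delta_a$ is translation by $a$. The *functional degree* $\operatorname{fdeg}f$ is the supremum of the $n\ge0$ such that $\Delta_{a_1}\cdots\Delta_{a_n}f\ne0$ for some $a_1,\dots,a_n\in A$, with $\operatorname{fdeg}0=-\infty$. Put
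$$\delta(A,B)=\sup\{\operatorname{fdeg}f : f\in B^A\}.$$
For $b\in B$, let $\chi_b\colon A\to B$ take the value $b$ at $0$ and the value $0$ elsewhere.

**Theorem** (Clark–Schauz [CS, Theorem 4.9]). *Let $A$ and $B$ be nontrivial abelian groups.*

**(a)** *If $A$ is infinite, then $\operatorname{fdeg}\chi_b=\infty$ for every $b\neq0$.*

**(b)** *If there is no prime $p$ such that $A$ is a finite $p$-group and $B$ is a $p$-group, then $\operatorname{fdeg}\chi_b=\infty$ for some $b\in B$.*

**(c)** *If $p$ is prime, $A\cong\bigoplus_{i=1}^r\mathbb Z/p^{\alpha_i}$ with $\alpha_1\ge\dots\ge\alpha_r\ge1$, and $B$ has exponent $p^\beta$, then*
$$\delta(A,B)=D:=\sum_{i=1}^r(p^{\alpha_i}-1)+(\beta-1)(p-1)p^{\alpha_1-1}.$$

**(d)** *If $A$ is a finite $p$-group and $B$ is a $p$-group of infinite exponent, then every map $A\to B$ has finite degree, but $\delta(A,B)=\infty$.*

### Earlier work

The substance of the theorem is (c). Aichinger and Moosbauer gave upper bounds and asked for the exact value [AM, Problem 8.3]. The simplest complete proof I know is that of [CS], which has two stages.

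1. **The cyclic case** is imported from Weisman's congruences for alternating binomial sums [We], or from Wilson's polynomial form of them [Wi]. For $q=p^\alpha$, Wilson's congruence reads
$$(t-1)^{q-1+(\beta-1)(q-q/p)}\equiv(-p)^{\beta-1}(1+t+\dots+t^{q-1})\pmod{p^\beta,\ t^q-1}.\tag{W}$$
Sun and Wan [SW, Theorem 5.1] give another proof of Weisman's divisibility bound, using roots of unity.

2. **A sum theorem** [CS, Theorem 4.8] expresses $\delta(A,B)$ as a maximum over all ways of distributing $\beta-1$ among the cyclic factors. This maximum is then evaluated.

Part (c) also has an older form. The nilpotency class of the wreath product $B\wr A$ is $\delta(A,B)+1$, and Liebeck computed this class in 1962 [L, Theorem 5.1]. He too goes through divisibility properties of binomial sums for the cyclic factors. Shield [S] extended the formula to nonabelian groups by commutator calculus. The recent paper [H, §4.3] reproves an upper bound for elementary abelian $A$ and refers to [CS] for the general formula.

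### What is new

The contribution is the proof. Both stages above are replaced by one inequality for the terms of $(1+X)^q-1$. The inequality gives the upper bound, and its equality case gives the lower bound. The only arithmetic input is the power of $p$ dividing a single coefficient $\binom qj$, which takes one line to compute. There are no binomial sums to estimate, no roots of unity, and no optimization over the factors. The congruence (W) becomes a consequence. Parts (a), (b) and (d) take a few lines each.

Several ideas are borrowed. Weighting monomials in group algebras goes back to Jennings [J], and weights for $p$th powers occur in Shield's work. For elementary abelian $A$, the principle that $p$ behaves like $p-1$ differences is familiar from nonclassical polynomials [TZ]. Identity (1) below is standard in zero-sum theory [O] and also appears in [CS]. My descriptions of [L], [S], [We] and [Wi] rest on later accounts and on memory, and I claim no priority for the individual ingredients.

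Section 2 contains the whole proof. Section 3 records consequences.

## 2. Proof of the theorem

We use three elementary identities. First, if no nonempty subsequence of $a_1,\dots,a_n$ has sum $0$, then
$$(\Delta_{a_1}\cdots\Delta_{a_n}\chi_b)(0)=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}\chi_b\Big(\sum_{i\in S}a_i\Big)=(-1)^nb.\tag{1}$$
Second, if $q\ge1$ and $qa=0$, then $(1+\Delta_a)^q=1$, that is,
$$\Delta_a^q=-\sum_{0<j<q}\binom qj\Delta_a^j.\tag{2}$$
Third, if $q$ is a power of the prime $p$ and $v$ is the $p$-adic valuation, then
$$v\left(\binom qj\right)=v(q)-v(j)\qquad(0<j<q).\tag{3}$$
Indeed, $\binom qj=\frac qj\prod_{0<k<j}\frac{q-k}{k}$ and $v(q-k)=v(k)$.

### Part (c)

Let $g_1,\dots,g_r$ generate the cyclic summands of $A$, and put
$$q_i=p^{\alpha_i},\qquad X_i=\Delta_{g_i},\qquad w=q_1-q_1/p.$$
Thus $D=\sum_i(q_i-1)+(\beta-1)w$.

A *term* is a formal expression $cX_1^{n_1}\cdots X_r^{n_r}$ with $c$ a nonzero integer. Its *degree* is $\sum_i n_i$, and its *weight* is
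$$w\,v(c)+\sum_i n_i .$$
Weights add when terms are multiplied. By (2), the rewriting rule
$$X_i^{q_i}\ \longrightarrow\ -\sum_{0<j<q_i}\binom{q_i}{j}X_i^j\tag{R}$$
does not change the operator that an expression defines on $B^A$.

**Key inequality.** *Every term on the right of* (R) *has weight at least $q_i$, and weight greater than $q_i$ if $j\ne q_i/p$.*

If $j\ge q_i/p$, then $p$ divides $\binom{q_i}j$ by (3), so the weight is at least $w+j\ge q_i+(j-q_i/p)$. If $j<q_i/p$, then $p^2$ divides $\binom{q_i}j$ by (3), so the weight is at least $2w+j$. This exceeds $q_i$ because $2w\ge q_1$.

**Upper bound.** *Every term of weight greater than $D$ is the zero operator.*

Use induction on the degree. If some $n_i\ge q_i$, then (R) turns the term into a sum of terms of smaller degree and no smaller weight, and these vanish by induction. Otherwise $\sum n_i\le\sum(q_i-1)$, so weight greater than $D$ forces $v(c)\ge\beta$. Then $c$ kills $B$.

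For $a=\sum k_ig_i$ with $k_i\ge0$, the operator $\Delta_a=\prod(1+X_i)^{k_i}-1$ is an integer polynomial in the $X_i$ with no constant term. A product of $D+1$ such operators is therefore a sum of terms of weight greater than $D$, and so it is zero. Hence $\delta(A,B)\le D$.

**Lower bound.** Let $c=-\binom{q_1}{q_1/p}$, so that $v(c)=1$ by (3). Apply (R) once, with $i=1$, to a term of weight exactly $D$ that is divisible by $X_1^{q_1}$. The resulting terms with $j\ne q_1/p$ have weight greater than $D$, so they vanish. The net effect is to replace a factor $X_1^w$ by $c$, and the weight is still $D$.

With $P=\prod_iX_i^{q_i-1}$, this gives the equalities of operators
$$X_1^{(\beta-1)w}P=c\,X_1^{(\beta-2)w}P=\dots=c^{\beta-1}P.\tag{4}$$
There are $\beta-1$ steps. Each is allowed because $X_1^{kw}P$ is divisible by $X_1^{q_1}$ when $k\ge1$.

Choose $b\in B$ of order $p^\beta$. The sequence consisting of $q_i-1$ copies of each $g_i$ has no nonempty subsequence with sum $0$. So (4) and (1) give
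$$\big(X_1^{(\beta-1)w}P\,\chi_b\big)(0)=\pm c^{\beta-1}b\ne0.$$
Since $X_1^{(\beta-1)w}P$ is a product of $D$ difference operators, $\operatorname{fdeg}\chi_b\ge D$. This proves (c).

### Part (a)

Since $A$ is infinite, we can choose $a_1,a_2,\dots$ successively so that $-a_n$ is not one of the finitely many subsums of $a_1,\dots,a_{n-1}$, including the empty sum. Then (1) applies for every $n$, so $\operatorname{fdeg}\chi_b=\infty$ whenever $b\ne0$.

### Part (b)

By (a), we may assume that $A$ is finite. There is a prime $p$ dividing $|A|$ such that $B$ is not a $p$-group. If $|A|$ is a prime power, this is the hypothesis. Otherwise it holds because $B\neq0$ is a $p$-group for at most one $p$.

Choose $a\in A$ of order $p$, and $b\in B$ killed by no power of $p$. By (2), $p\Delta_a=h\Delta_a^2$, where $h$ is an integer polynomial in $\Delta_a$. Iterating gives
$$p^n\Delta_a=h^n\Delta_a^{n+1}\qquad(n\ge0).\tag{5}$$
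Since $(p^n\Delta_a\chi_b)(0)=-p^nb\ne0$, we have $\Delta_a^{n+1}\chi_b\ne0$ for every $n$.

### Part (d)

Every map $A\to B$ takes its values in a finite subgroup of $B$, so it has finite degree by (c). On the other hand, $B$ contains a copy of $\mathbb Z/p^\beta$ for every $\beta$, so by (c) these degrees are unbounded. ∎

## 3. Consequences

The other principal results of [CS] follow quickly, as does the congruence on which their proof relies.

### The augmentation ideal

Let $A$ be as in (c). The group ring $(\mathbb Z/p^\beta)[A]$ acts by translations on the maps $A\to\mathbb Z/p^\beta$. The action is faithful, because $\sum c_a[a]$ sends $\chi_1$ to the map $x\mapsto c_{-x}$. The augmentation ideal is generated by the elements $[a]-1$, which act as the $\Delta_a$. Its nilpotency index is therefore $D+1$. This is the answer to [AM, Problem 8.3].

### The Weisman–Wilson congruence

Take $r=1$ and $q=q_1$. By faithfulness, (4) says that
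$$(t-1)^D=c^{\beta-1}(t-1)^{q-1}\quad\text{in }(\mathbb Z/p^\beta)[t]/(t^q-1).$$
Modulo $p$ we have
$$(t-1)^{q-1}\equiv1+t+\dots+t^{q-1},\qquad -\frac cp=\binom{q-1}{q/p-1}\equiv(-1)^{q/p-1}\equiv1.$$
Since $p^{\beta-1}$ divides $c^{\beta-1}$, these two congruences give (W).

### The set of all degrees

Let $A$ and $B$ be nontrivial. The theorem decides whether the degree $\infty$ occurs. A map of finite degree $n\ge1$ has a difference of degree $n-1$. The set of all degrees is therefore determined once we know the supremum $\delta^\circ(A,B)$ of the finite degrees. The following two statements cover all pairs treated in [CS, §4.6], and in particular every finitely generated $A$.

*If there is a surjective homomorphism $\varepsilon\colon A\to\mathbb Z$, then $\delta^\circ(A,B)=\infty$.*

As in [CS], for $b\ne0$ the map $x\mapsto\binom{\varepsilon(x)}{n}b$ has degree $n$.

*If $A$ is a torsion group whose primary components $A_p$ have finite exponent, and $B_p$ denotes the $p$-power torsion of $B$, then*
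$$\delta^\circ(A,B)=\sup\big(\{0\}\cup\{\delta(A_p,B_p):A_p\ne0,\ B_p\ne0\}\big).$$

For "$\ge$", note that pulling back along a surjective homomorphism preserves degree. If $A_p$ is finite, pull back the maps $A_p\to B_p$, all of which have finite degree by (c) and (d). If $A_p$ is infinite, then $A_p/pA_p$ is infinite, since $A_p$ has finite exponent. So $A$ maps onto $(\mathbb Z/p)^r$ for every $r$, and (c) gives unbounded finite degrees.

For "$\le$", let $f$ have finite degree $n\ge1$. Then $\Delta_{a_1}\cdots\Delta_{a_n}f$ is additive in each $a_i$, because $\Delta_{a+a'}=\Delta_a+\Delta_{a'}+\Delta_a\Delta_{a'}$. It therefore vanishes when two of the $a_i$ have coprime orders. Hence it is nonzero for some $a_1,\dots,a_n$ lying in a single $A_p$, and the restriction of $f-f(0)$ to this $A_p$ has degree $n$. If $a\in A_p$ has order $q$, the derivation of (5), with $q$ in place of $p$, gives $q^n\Delta_af=0$. Thus $f(a)-f(0)\in B_p$, and so $n\le\delta(A_p,B_p)$. ∎
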